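\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Regular dessins on complete bipartite multigraphs and products of two cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dessin is a $2$-coloured bipartite graph cellularly embedded in a closed oriented surface; it is regular if its automorphisms permute the edges transitively. Feng, Hu, Nedela, \v{S}koviera and Wang proved that the regular dessins on $K_{m,n}$ correspond to exact products of two cyclic groups with distinguished generators, and to reciprocal pairs of skew-morphisms. We remove the hypothesis of exactness and replace the skew-morphisms with explicit parameters. This classifies and enumerates the regular dessins on the complete bipartite multigraph $K_{m,n}^{(\lambda)}$ for all $m$, $n$ and $\lambda$. We also determine which parameters give isomorphic groups, and so classify the finite products of two cyclic groups. Finally, we show that the minimal field of definition of each of these dessins is a full cyclotomic field, which can be read off from the parameters.
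\end{abstract}

\section{Introduction}
A \textit{dessin} is a connected graph, with vertices properly coloured black and white, drawn on a closed oriented surface so that all faces are discs. Multiple edges are allowed. Automorphisms must respect the colouring and the orientation, and the dessin is \textit{regular} if they are transitive on the edges. Every dessin determines an algebraic curve over $\bar\Q$, and the absolute Galois group acts on dessins; see \cite{JW}. For a given graph there are thus two basic tasks: to find its regular dessins, and to find their Galois orbits.

We carry out both tasks for the multigraph $K_{m,n}^{(\lambda)}$, in which each of $n$ black vertices is joined to each of $m$ white vertices by $\lambda$ edges. The automorphism group of a regular dessin on this graph is \textit{bicyclic}, that is, a product $\gp a\gp b$ of two cyclic subgroups. Here $|\gp a\cap\gp b|=\lambda$, and the product is called \textit{exact} if $\lambda=1$. Feng, Hu, Nedela, \v{S}koviera and Wang \cite{FHNSW} established a one-to-one correspondence between regular dessins on $K_{m,n}$, exact bicyclic groups with distinguished generators, and reciprocal pairs of skew-morphisms of $\Z_n$ and $\Z_m$. Their theorem does not list these pairs, and it depends on exactness. For instance, $Q_8$ and $\Z_4\times\Z_2$ give different dessins on $K_{2,2}^{(2)}$ which lie over the same reciprocal pair.

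Several cases with $\lambda=1$ have been classified. Jones \cite{Jones} completed the case where a symmetry interchanges the colours. Hu, Nedela and Wang \cite{HNW} dealt with powers of an odd prime. For powers of $2$, the metacyclic case is due to Cai and Hu (see \cite{Hu}); the non-metacyclic case was settled by Hu \cite{Hu} and is also treated by Fan and coauthors \cite{FSW,FWY}. Much less is known for $\lambda>1$. Chen and Fan \cite{CF} found the multigraphs with a unique regular dessin. Wu and Fan \cite{WF} classified those dessins whose group is a metacyclic $2$-group and whose faces are bounded by simple cycles.

The classification of bicyclic groups is itself an old problem. Huppert proved that they are supersolvable, and metacyclic if they have odd prime power order. Janko \cite{Janko} gave presentations for the non-metacyclic bicyclic $2$-groups and asked for their isomorphism classes, a question taken up in \cite{FWY}. On the arithmetic side, Galois orbits of certain complete bipartite dessins were found in \cite{JSW,CJSW}. Coste, Jones, Streit and Wolfart \cite{CJSW} asked whether sufficiently regular dessins on complete bipartite graphs always lead to curves over abelian number fields.

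Our main result, Theorem~\ref{thm:main}, extends the correspondence of \cite{FHNSW} to every $\lambda$ and puts an explicit list without repetitions in place of the reciprocal pairs. Theorem~\ref{thm:count} counts the list. The proofs do not use the earlier classifications of dessins or Janko's presentations.

The material is arranged as follows. Section~2 breaks a bicyclic group into blocks, one for each prime. The idea of working along the Sylow tower comes from \cite{Jones}. Sections~3 and~4 determine the blocks, and Section~5 contains the classification and enumeration. In Section~6 we decide when two members of the list have isomorphic groups. This gives a criterion, but not a formula for the number of abstract groups. In Section~7 we determine all Galois orbits and minimal fields of definition. In particular, the question from \cite{CJSW} has a positive answer for all regular dessins.

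\section{Bicyclic triples and blocks}
Regular dessins correspond to triples $(G;a,b)$, where $G$ is a finite group generated by $a$ and $b$. Two dessins are isomorphic when their triples are \textit{equivalent}, that is, when a group isomorphism matches the generators. The edges are the elements of $G$, and the vertices are the left cosets of $\gp a$ and $\gp b$. The vertices $g\gp a$ and $g'\gp b$ share $|\gp a\cap\gp b|$ edges if $g^{-1}g'\in\gp a\gp b$, and none otherwise. So the graph is $K_{m,n}^{(\lambda)}$ if and only if
\[
G=\gp a\gp b,\qquad |a|=m\lambda,\qquad |b|=n\lambda,\qquad |\gp a\cap\gp b|=\lambda .
\]
We then call $(G;a,b)$ a \textit{bicyclic triple of type $(m,n,\lambda)$}, and a \textit{$p$-triple} if $G$ is a $p$-group. Its \textit{reciprocal} is $(G;b,a)$.

We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[i]_z=(z^i-1)/(z-1)$, the last read as a Laurent polynomial in $z$. Subscripts as in $m_p$, $a_p$ and $a_{<p}$ denote the part of an integer or element belonging to the indicated primes. The subgroup generated by the $i$th powers in $P$ is $P^i$, and $V[d]$ is the $d$-torsion of an abelian group $V$. Put $q=p$ for odd $p$, and $q=4$ for $p=2$. A finite $p$-group or pro-$p$ group $P$ is \textit{powerful} if $P'\le P^q$; in pro-$p$ groups all subgroups are taken closed. We use the following facts.
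\begin{itemize}
\item[(F1)] A bicyclic group $\gp a\gp b$ is metabelian and supersolvable, and so has a normal Hall subgroup $G_{\ge p}$ for each $p$. For every set $\pi$ of primes, $\gp{a_\pi}\gp{b_\pi}$ is a Hall $\pi$-subgroup \cite[VI.4.4, VI.4.6, VI.9.1, VI.10.1]{Huppert}.
\item[(F2)] For odd $p$, a bicyclic $p$-group is metacyclic, hence powerful \cite[III.11.5]{Huppert}.
\item[(F3)] If $P=\gp{x,y}$ is powerful, then $P^{p^i}=\gp{x^{p^i}}\gp{y^{p^i}}$ for all $i\ge0$ \cite[Chapters 2 and 3]{DDMS}.
\end{itemize}

Let $P=\gp{x,y}$ be any metabelian group, and put $c=[x,y]$. Let $X$ and $Y$ be the automorphisms of $P'$ induced by $x$ and $y$, and let $R$ be the commutative ring generated by $X^{\pm1}$ and $Y^{\pm1}$. Then $\rho\mapsto c^\rho$ is a bijection $R\to P'$, and $[x^i,y^j]=c^{[i]_X[j]_Y}$. Part (ii) of the next lemma is known; see \cite{CS}.

\begin{lemma}\label{lem:comm}
{\rm(i)} The element $x^{-i}y^jc^{-\rho}$ is central if and only if
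\begin{equation}\label{eq:central}
\rho(1-X)=[j]_Y\quad\text{and}\quad\rho(1-Y)=[i]_X .
\end{equation}
{\rm(ii)} If $P$ is a finite $p$-group, then $x\mapsto xc^\mu$, $y\mapsto yc^\nu$ is an automorphism for all $\mu,\nu\in R$.
\end{lemma}
\begin{proof}
Put $g=x^{-i}y^j$. The two equations state that $[x,c^\rho]=[x,g]$ and $[c^{-\rho},y]=[g^{-1},y]$. That is, $gc^{-\rho}$ centralises $x$ and $g^{-1}c^\rho$ centralises $y$. They also imply $X^i=Y^j$, so that $g$ commutes with $c^\rho$. This proves (i).

Every relation of $P$, as a metabelian group, has the form $x^{-i}y^j=c^\rho$. By \eqref{eq:central}, the substitution in (ii) turns both sides into $c^{\rho(1-\mu(1-Y)+\nu(1-X))}$. It therefore defines an endomorphism, which is onto because $P'\le\Phi(P)$.
\end{proof}

\begin{definition}
A \textit{$p$-block} is a $p$-triple $(P;x,y)$ with commuting automorphisms $A$ and $B$ of $P$ such that $A^{p-1}=B^{p-1}=1$, $x^A=x$ and $y^B=y$. Blocks are taken up to isomorphisms preserving $x,y,A,B$. A block is \textit{plain} if $A=B=1$. It \textit{admits} $(h,k)$ if there is an $\gp{A,B}$-invariant homomorphism
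\[
\theta\colon P\to\Z_h\times\Z_k,\qquad x\mapsto(1,0),\quad y\mapsto(0,1).
\]
Let $\alpha_p,\beta_p\in\F_p^*$ be the determinants of $A$ and $B$ on $P/\Phi(P)$. Given one $p$-block for each $p$, almost all trivial, let $h$ and $k$ be the orders of $\alpha=(\alpha_p)_p$ and $\beta=(\beta_p)_p$. The family is \textit{compatible} if its $p$-block admits $(h_p,k_p)$ for every $p$.
\end{definition}

A group of automorphisms of order prime to $p$ acts faithfully on $P/\Phi(P)$, so $|A|=|\alpha_p|$ and $|B|=|\beta_p|$. If a block of type $(m,n,\lambda)$ admits $(h,k)$, then $h\mid m$ and $k\mid n$.

\begin{proposition}\label{prop:blocks}
The equivalence classes of bicyclic triples of type $(m,n,\lambda)$ correspond bijectively to the compatible families of blocks of types $(m_p,n_p,\lambda_p)$.
\end{proposition}
\begin{proof}
Given $(G;a,b)$, put $P_p=\gp{a_p}\gp{b_p}$ and $H_p=\gp{a_{<p}}\gp{b_{<p}}$. By (F1), $H_p$ normalises $P_p$. Its action on $P_p/\Phi(P_p)$ is diagonalisable, by supersolvability and Maschke's theorem. Hence the automorphisms $A$ and $B$ induced by $a_{<p}$ and $b_{<p}$ make $(P_p;a_p,b_p)$ a block.

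An element of $\gp A\cap\gp B$ fixes $a_p$ and $b_p$, so $\gp{A,B}=\gp A\times\gp B$. This group is a quotient of $H_p\cong G/G_{\ge p}$. Combining these quotients for all $p$, we get a homomorphism $\theta\colon G\to\Z_h\times\Z_k$ with $a\mapsto(1,0)$ and $b\mapsto(0,1)$. Its restrictions to the $P_p$ show that the family is compatible. The blocks determine the successive semidirect products $H_p\ltimes P_p$, and hence the triple.

Conversely, take a compatible family. Suppose that the blocks for the primes below $p$ have been assembled into a triple $(H;a,b)$, with a homomorphism to $\Z_{h_{<p}}\times\Z_{k_{<p}}$ as above. Let $(P;x,y)$, with $A$ and $B$, be the $p$-block. The orders of $A$ and $B$ divide $p-1$, so they divide $h_{<p}$ and $k_{<p}$, respectively. Thus $a\mapsto A$, $b\mapsto B$ defines an action of $H$ on $P$. Since $[a,x]=[b,y]=1$,
\[
\gp{ax}\gp{by}=\gp a\gp x\gp y\gp b=H\ltimes P .
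\]
The homomorphism attached to $P$ is invariant, so it combines with that of $H$. Induction completes the construction.
\end{proof}

Until the end of Section~4, the numbers $m,n,\lambda,h,k$ are powers of $p$, with $h\mid m$ and $k\mid n$. Let $\OO$ be the ring of $p$-adic integers, and identify $\F_p^*$ with the $(p-1)$th roots of unity in $\OO$. For $r\in1+q\OO$, the expansion $[i]_r=\sum_{l\ge0}\binom i{l+1}(r-1)^l$ gives
\begin{equation}\label{eq:iso}
[i]_r\equiv i\pmod{pi}.
\end{equation}
In particular, $i\mapsto[i]_r$ is an isometry of $\OO$ onto itself.

\begin{proposition}\label{prop:twisted}
Up to reciprocality, the non-plain blocks of type $(m,n,\lambda)$ are the following, without repetition.
\begin{itemize}
\item[\rm(i)] $\alpha_p\ne1=\beta_p$, $n>1$, and
\[
P=\gp{x,w\mid x^{m\lambda}=w^n=1,\ w^x=w^r},\qquad y=x^tw,\qquad w^A=w^{\alpha_p}.
\]
Here $r\in\Z_n^*$ and $t\in\Z_{m\lambda}$ satisfy $r^{m\lambda}=1$ and $\gcd(tn,m\lambda)=m$. The block admits $(h,k)$ if and only if $k=1$ and $h\mid t$.
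\item[\rm(ii)] $\alpha_p\ne1\ne\beta_p$, $m,n>1$, $\lambda=1$, and $P=\gp x\times\gp y$ with $y^A=y^{\alpha_p}$ and $x^B=x^{\beta_p}$. The block admits only $(1,1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $A\ne1$, so that $p$ is odd, and put $W=[P,A]$. Coprime action gives $P=WC_P(A)$ and $W\cap C_P(A)\le P'$. The group $P'$ is cyclic and $A$ acts on $P'/(P')^p$ as $\alpha_p$, so $C_{P'}(A)=1$. Hence $P=W\rtimes C_P(A)$. The image of $x$ generates $P/W\Phi(P)$, so $C_P(A)=\gp x$.

Write $y=x^tw$ with $w\in W$; this determines $t$ and $w$. By (F3), $P=\gp x\gp w$, so $W=\gp w$ and $P$ has the stated presentation. In any group so presented, $y^j=x^{tj}w^{[j]_{r^t}}$ lies in $\gp x$ exactly when $n\mid j$, and $y^n=x^{tn}$. Thus $P=\gp x\gp y$, and the type is $(m,n,\lambda)$ exactly when $\gcd(tn,m\lambda)=m$. A homomorphism is $A$-invariant exactly when it kills $W$, which gives the condition on $(h,k)$.

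If also $B\ne1$, then $\gp y=C_P(B)$ is $A$-invariant and $A$ acts non-trivially on it. So $\gp y=W$ is normal. By symmetry $\gp x$ is normal, and (ii) follows.
\end{proof}

\section{Powerful blocks}
It remains to find the plain blocks, that is, the $p$-triples. We begin with the degenerate ones.

\begin{proposition}\label{prop:small}
Let $n\le m$ and $n<q$. The $p$-triples of type $(m,n,\lambda)$ are given, without repetition, by
\[
\gp{x,y\mid x^{m\lambda}=1,\ y^n=x^{mu},\ x^y=x^s},
\]
where $u\in\Z_\lambda^*$, $s\in\Z_{m\lambda}^*$, $s^n=1$ and $s\equiv1\pmod\lambda$. Such a triple admits $(h,k)$ if and only if $h\mid s-1$.
\end{proposition}
\begin{proof}
The subgroup $\gp x$ has index $n\le2$, so it is normal, and $y^n$ generates $\gp{x^m}$. The conditions on $s$ are H\"older's conditions for a cyclic extension. The last statement follows by abelianising the presentation.
\end{proof}

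For powerful groups we use an elementary substitute for Lazard's correspondence, modelled on the adjoint group of a radical ring. Given $r,s\in1+q\OO$, define on $\OO^2$
\[
\omega(z_1,z_2)=(r-1)z_1+(s-1)z_2,\qquad z\circ z'=z+(1+\omega(z))z' .
\]
The function $1+\omega$ is multiplicative for $\circ$, and it follows that $\circ$ makes $\OO^2$ a pro-$p$ group $U(r,s)$. Its derived subgroup is procyclic, since it is trivial if $\omega=0$ and lies in $\ker\omega$ otherwise.

The $i$th power of $z$ is $[i]_{1+\omega(z)}z$, so $\gp z=\OO z$. Consequently the closed subgroups of $U(r,s)$ are exactly the submodules $\Lambda$ of $\OO^2$, and $z\circ\Lambda=z+\Lambda$. Such a $\Lambda$ is normal if and only if $\omega(\Lambda)\OO^2\subseteq\Lambda$.

With $x=(1,0)$ and $y=(0,1)$ we have $x^iy^j=([i]_r,r^i[j]_s)$, so every element has this form for unique $i,j\in\OO$. Define $\Psi(r,s)=(i,j)$ by
\[
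[i]_r=s^{-1},\qquad [j]_s=r^{-1}.
\]
Then $|i-1|=|s-1|$ and $|j-1|=|r-1|$ in the $p$-adic absolute value. Moreover $xy^j=(1,1)=yx^i$, that is,
\begin{equation}\label{eq:rel}
[x,y]=x^{i-1}y^{1-j}.
\end{equation}

\begin{lemma}\label{lem:U}
A $p$-triple is a quotient of $(U(r,s);x,y)$ if and only if it satisfies \eqref{eq:rel} with $(i,j)=\Psi(r,s)$. Every powerful $p$-triple is such a quotient.
\end{lemma}
\begin{proof}
Suppose that $(P;x,y)$ satisfies \eqref{eq:rel}. So does the subgroup $K$ of $U(r,s)\times P$ generated by $(x,x)$ and $(y,y)$, which is therefore powerful. By (F3), the elements of $K$ have the form $(x^ly^{l'},x^ly^{l'})$. Hence $K$ is the graph of an epimorphism $U(r,s)\to P$. The converse is clear.

Let $\Psi(r',s')=(i',j')$. Since $p\mid\binom{i'}2$, the binomial expansion gives $|[i']_r-[i']_{r'}|\le|r-r'|/p$. Thus $|i-i'|=|s-s'|$ unless both are at most $|r-r'|/p$, and likewise for $j$. Therefore
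\begin{equation}\label{eq:est}
|r-r'|\le|s-s'|\ \Longrightarrow\
\begin{cases}|i-i'|=|s-s'|,\\ |j-j'|\le\max(|r-r'|,|s-s'|/p).\end{cases}
\end{equation}
Together with the symmetric statement, this shows that $\Psi$ is an isometry of the compact space $(1+q\OO)^2$ into itself, and hence onto. By (F3), a powerful triple satisfies \eqref{eq:rel} for some $(i,j)$ in this space.
\end{proof}

\begin{proposition}\label{prop:powerful}
Let $q\le n\le m$. The powerful $p$-triples of type $(m,n,\lambda)$ are, without repetition, the quotients of $U(r,s)$ by $\OO(m\lambda,0)+\OO(-mu,n)$. Here $u\in\Z_\lambda^*$, and $r,s$ are integers with
\[
1\le r\le n,\qquad 1\le s\le m\lambda,\qquad r\equiv s\equiv1\pmod q,
\]
\[
n(s-1)\equiv mu(r-1)\pmod{m\lambda}.
\]
Such a triple admits $(h,k)$ if and only if $h\mid s-1$ and $k\mid r-1$.
\end{proposition}
\begin{proof}
Let $(P;x,y)$ be powerful of this type. The module $\Delta=\{(i,j)\in\OO^2:x^i=y^j\}$ is spanned by $(m\lambda,0)$ and some vector $(mu',n)$. The pairs $(i,j)$ for which \eqref{eq:rel} holds in $P$ form one of the $mn\lambda/q^2$ cosets of $\Delta$ in $(1+q\OO)^2$.

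There are also $mn\lambda/q^2$ pairs $(r,s)$ satisfying the first displayed line. Suppose that $\Psi$ takes two of them, $(r,s)$ and $(r',s')$, into the same coset. Since $\Delta\subseteq n\OO^2$ and $\Psi$ is an isometry, $r=r'$. If $s\ne s'$, then \eqref{eq:est} gives $|j-j'|<|i-i'|=|s-s'|$. For a vector of $\Delta$ this forces $m\lambda\mid i-i'$, because $n\mid m$. Then $m\lambda\mid s-s'$, a contradiction. So $P=U(r,s)/\Lambda$ for exactly one such pair $(r,s)$.

Cyclic subgroups are the same for $\circ$ and $+$. Hence $U(r,s)/\Lambda$ has type $(m,n,\lambda)$ exactly when $\Lambda$ has the stated form, and $u$ is then unique. The exponent of $\OO^2/\Lambda$ is $m\lambda$, so the second displayed line expresses the normality of $\Lambda$. Finally, $P$ is defined as a pro-$p$ group by $\Delta$ and \eqref{eq:rel}. It therefore admits $(h,k)$ exactly when $h\mid i-1$ and $k\mid j-1$.
\end{proof}

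\section{The even case}
By (F2), only $2$-triples $(P;x,y)$ with $m,n\ge4$ are left. Put $\Phi=\Phi(P)$.

\begin{lemma}\label{lem:even}
The group $\Phi=\gp{x^2}\gp{y^2}$ is powerful, and $\Phi/P^4$ is a central subgroup of $P/P^4$ isomorphic to $\Z_2\times\Z_2$.
\end{lemma}
\begin{proof}
The Frattini subgroup of a bicyclic $2$-group $\gp g\gp{g'}$ is $\gp{g^2}\gp{g'^2}$. This is clear if the group is cyclic, and otherwise $g$ and $g'$ form a basis of the Frattini quotient.

Applying this repeatedly to $P$, $\gp x\Phi$ and $\Phi\gp y$, we see that $P_{ij}=\gp{x^{2^i}}\gp{y^{2^j}}$ is a normal subgroup whenever $|i-j|\le1$. So $P_{ii}/P_{i+1,i+1}$ is an elementary abelian central factor. Hence $[x^2,y]\in P_{22}$ and $[x^2,y^2]\in P_{33}\le\Phi^4$. Finally, $P^4=P_{22}$, which has index $16$ because $m,n\ge4$.
\end{proof}

Thus $c=[x,y]$ is congruent modulo $P^4$ to exactly one of $1$, $x^2$, $y^2$ and $x^2y^2$. In the first case $P$ is powerful. The second and third cases are reciprocal to each other.

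\begin{proposition}\label{prop:meta}
Let $m,n\ge4$. The $2$-triples of type $(m,n,\lambda)$ with $c\equiv x^2$ are given, without repetition, by
\[
P=\gp{w,y\mid w^{mD}=1,\ y^N=w^m,\ w^y=w^s},\qquad x=y^tw .
\]
Here $D\in\{1,2\}$ and $N=n\lambda/D$; the residue $s\in\Z_{mD}^*$ satisfies $s\equiv3\pmod4$ and $s^N=1$; and $t$ is even, with $0\le t<N/2$ and $\gcd(tm+N,n\lambda)=n$. Such a triple admits $(h,k)$ if and only if $h\le2$ and $k\mid\gcd(2t,N)$.
\end{proposition}
\begin{proof}
Write $c=x^{-2i}y^{4j}$ with $i$ odd. By \eqref{eq:central}, $1-X=[4j]_Y$ and $1-Y=[2i]_X$. So in $R/2R$ the nilpotent element $1-X$ is a multiple of $(1-Y)^3$, and $1-Y$ is a multiple of $1-X$. Both must vanish, whence $P'$ is cyclic.

Modulo $\gp{c^2}$ the element $y^2$ is central, so the square of $x^{-i}y^{2j}$ generates $P'$. Thus $W=\gp{x^{-i}y^{2j}}$ is normal, and $x=y^tw$ with $t$ even and $\gp w=W$. Since $P'=\gp{w^2}$, we have $w^y=w^s$ with $s\equiv3\pmod4$. The subgroup $W\cap\gp y$ is centralised by $y$, so it has order $D\le2$. This gives the presentation.

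Conversely, a group so presented has order $mn\lambda$. In it, $x^l=y^{tl}w^{[l]_{s^t}}$ lies in $\gp y$ exactly when $m\mid l$, and $x^m=y^{tm+N}$. So $P=\gp x\gp y$, and the type is $(m,n,\lambda)$ exactly when $\gcd(tm+N,n\lambda)=n$. This condition forces $4\mid N$. Also $c=w^{s-1}\equiv x^2$.

The order of $P'$ determines $D$. The relation $x^2=y^{2t}$ in $P/P'\cong\Z_2\times\Z_N$ determines $t$ modulo $N/2$. We may replace $w$ with $y^{N/2}w$, whose square $y^Nw^{1+s^{N/2}}$ also generates $P'$, and this lowers $t$ by $N/2$. So we can arrange $0\le t<N/2$, and then $t$, $w$ and $s$ are unique. The last statement is read off from $P/P'$.
\end{proof}

Now let $c\equiv x^2y^2$. Then $x^2$, $y^2$ and $xy$ generate a subgroup $\Z_2^3$ of $P/P^4$, so $P$ is not metacyclic. We describe these triples through the ring $R$. For $\sigma\in R$, let $|\sigma|$ denote the additive order.

\begin{definition}
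A \textit{frame} is a quadruple $(R,Y,\sigma,N)$, taken up to isomorphism. Here $R=\Z[Y]$ is a finite local ring whose maximal ideal $\mm$ has index $2$, $Y$ is a unit, $\sigma\in\mm$, $N\ge4$ is a power of $2$, and
\[
R=\Z+\Z\sigma,\qquad Y\sigma=\sigma,\qquad 2\sigma=[N]_Y .
\]
\end{definition}

The first two equations give $\mm=2\Z+\Z\sigma$ and
\begin{equation}\label{eq:m}
(1-Y)\mm=2(1-Y)\Z .
\end{equation}
Hence $Y^2-1\in2\mm$, and
\[
S=[N/2]_{Y^2}=(1+Y^2)(1+Y^4)\cdots(1+Y^{N/2})
\]
is $N/2$ times a unit. The third equation gives $Y^N=1$, and shows that $\sigma^*=S-\sigma\in\mm$ satisfies $Y\sigma^*=-\sigma^*$. We define the \textit{type} $(m,n,\lambda)$ of the frame by
\begin{equation}\label{eq:type}
m\lambda=N|\sigma^*|,\qquad n\lambda=N|\sigma|,\qquad mn\lambda=2N|R| .
\end{equation}

\begin{proposition}\label{prop:nonmeta}
Let $m,n\ge4$. The $2$-triples of type $(m,n,\lambda)$ with $c\equiv x^2y^2$ correspond bijectively to the choices of a frame of that type, an odd integer $t$ with $0<t<N/2$, and an element $\zeta\in\mm[2]$. The derived subgroup is $\{c^\rho:\rho\in R\}$, and
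\begin{equation}\label{eq:pres}
X=-Y^t+(1-Y)\zeta,\qquad x^{-2}y^{2t}=c^{[t]_Y+\zeta},\qquad y^N=c^\sigma .
\end{equation}
Such a triple admits $(h,k)$ if and only if $h,k\le2$.
\end{proposition}
\begin{proof}
Let such a triple be given. Its ring $R$ is local, and $c^\rho\in P^4$ exactly when $\rho\in\mm$. Let $N$ be the order of $y$ modulo $P'$. Since $y^2\notin P'P^4$, we have $N\ge4$, and $y^N=c^\sigma$ with $\sigma\in\mm$. As $c$ is a product of odd powers of $x^2$ and $y^2$, we have $x^{-2}y^{2t}=c^\rho$ for an odd $t$, unique modulo $N/2$, and a unit $\rho$. Thus $|P|=2N|R|$. By Lemma~\ref{lem:even} and (F3), $\Phi=\gp c\gp{y^2}$. Hence $P'=\gp c\gp{y^N}$, which means $R=\Z+\Z\sigma$.

Write $\rho=[t]_Y+\zeta$ with $\zeta\in\mm$. Lemma~\ref{lem:comm} gives four equations:
\[
\sigma(1-Y)=0,\quad \rho(1-Y)=1+X,\quad \sigma(1-X)=[N]_Y,\quad \rho(1-X)=[2t]_Y .
\]
The first implies \eqref{eq:m}. The second is the formula for $X$, and shows that $R=\Z[Y]$. Given these two, the third is equivalent to $2\sigma=[N]_Y$, and the fourth to $\zeta(2Y^t-(1-Y)\zeta)=0$. By \eqref{eq:m} the second factor here is twice a unit, so the fourth equation is equivalent to $2\zeta=0$. We have obtained the required data.

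Conversely, take a frame, any positive odd $t$, and $\zeta\in\mm[2]$. Define $X$ and $\rho$ as above. The derived subgroup of the free metabelian group on $x,y$ is the free $\Z[X^{\pm1},Y^{\pm1}]$-module on $c$. So that group has a quotient with derived subgroup $R$ and abelianisation $\Z^2$. The four equations hold, so $x^{-2}y^{2t}c^{-\rho}$ and $y^Nc^{-\sigma}$ are central in this quotient. Their images in $\Z^2$ are independent. Factoring them out gives a group $P$ of order $2N|R|$ with $P'\cong R$, and every triple with these data is equivalent to this one.

In $P$ we have $x^{2l}=y^{2tl}c^{-\rho[l]_{Y^{2t}}}$. This lies in $\gp y$ exactly when $[l]_{Y^{2t}}$ vanishes in the cyclic ring $R/\Z\sigma$. By \eqref{eq:iso}, that happens exactly when $|R|/|\sigma|$ divides $l$. No odd power of $x$ lies in $\gp y$, and $|P:\gp y|=2|R|/|\sigma|$, so $P=\gp x\gp y$.

Now take $l=N/2$. Since $[N/2]_{Y^{2t}}=S$ and $\zeta S=0$, we get
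\[
x^N=c^{t\sigma-[t]_Y(\sigma+\sigma^*)}=c^{-\sigma^*}.
\]
So the type is given by \eqref{eq:type}, and $m,n\ge4$ because $\sigma,\sigma^*\in\mm$. As $\rho$ is a unit, $c\equiv x^2y^2$. The last statement follows from the relation $x^{-2}y^{2t}\in P'$.
\end{proof}

\begin{proposition}\label{prop:frames}
Let $4\le n\le m$. The frames of type $(m,n,\lambda)$ are the following, without repetition.
\begin{itemize}
\item[\rm(i)] $N=4$ and $\lambda\le2$. Let $V$ be the abelian group generated by elements $\sigma$ and $\sigma^*$ of orders $n\lambda/4$ and $m\lambda/4$, with $|\Z\sigma\cap\Z\sigma^*|=\lambda$. Let $Y\sigma=\sigma$ and $Y\sigma^*=-\sigma^*$. Choose $z\in V[2]$ such that $\sigma+z$ and $\sigma+\sigma^*$ generate $V$. Then $R=V\cup(1+V)$, where
\[
2=\sigma+\sigma^*+(1-Y)z,\qquad Y=-1+\sigma+z .
\]
\item[\rm(ii)] $N\ge8$, and the frame is given by a row of the table below. Here $R=\Z_M$ in {\rm(a)} and {\rm(b)}, while $\Z_M$ has index $2$ in $R$ in {\rm(c)} and {\rm(d)}. The parameter $s$ is any odd element of $\Z_M$ with $(1+s)N/2=2\sigma$.
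\end{itemize}
\[
\begin{array}{c|c|c|c|c|l}
 &M&\sigma&Y&N&\text{occurs when}\\ \hline
\rm(a)&m/2&\sigma=0&s&n\lambda&\lambda=1\text{ or }m=n\\
\rm(b)&m&\sigma=M/2&s&n\lambda/2&\lambda=2,\ m>n;\text{ or }\lambda\ge4,\ m=n\\
\rm(c)&m/2&2\sigma=0&s+\sigma&n\lambda/2&\lambda=1\text{ or }m=n\\
\rm(d)&m&2\sigma=M/2&s+\sigma&n\lambda/4&\lambda=2,\ m>n
\end{array}
\]
\end{proposition}
\begin{proof}
To specify $(R,Y)$ it is enough to give a cyclic $\Z[Y]$-module with a generator $1$.

\medskip\noindent
\textbf{Case~1.} $N=4$. The ideal $V=\Z\sigma+\Z\sigma^*$ contains $\sigma$ and $S$, and $S$ is twice a unit. So $V=\mm$. By \eqref{eq:type}, $|\Z\sigma\cap\Z\sigma^*|=\lambda$. On this intersection $Y$ acts both as $1$ and as $-1$, so $\lambda\le2$.

Put $z=1+Y-\sigma\in V$. Then $1-Y^2=(1-Y)z$, and adding $1+Y^2=\sigma+\sigma^*$ gives the formula for $2$. Multiplying that formula by $1+Y$ gives $2(1+Y)=2\sigma$, so $2z=0$. The ideal $V$ is generated by $2$ and $1+Y$, and $(1-Y)V\subseteq2V$. Hence $\sigma+\sigma^*$ and $\sigma+z$ generate $V$ as a group.

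Conversely, the two formulae define a module, because $Y(2\cdot1)$ and $2(Y\cdot1)$ both equal $\sigma-\sigma^*+(Y-1)z$. The condition on $z$ ensures that $1$ generates it. One finds $1+Y^2=\sigma+\sigma^*$, so $[4]_Y=2\sigma$ and $Y^4=1$; in particular $R$ is local. Finally, $R=\Z+\Z\sigma$ because $2\equiv\sigma+\sigma^*\pmod{2V}$.

\medskip\noindent
\textbf{Case~2.} $N\ge8$. Now $2\sigma=(1+Y)S\in4\Z+4\Z\sigma$, so $2\sigma$ lies in the subring $\Z_M$ generated by $1$. Hence $2R\subseteq\Z_M$. Since $|\sigma|\le|\sigma^*|$, the element $2\sigma$ is a multiple of $2\sigma^*$. It is therefore both fixed and negated by $Y$, so $4\sigma=0$. In the same way, $2\sigma=0$ if $R=\Z_M$. With \eqref{eq:type}, this leaves the four rows of the table.

As $4\sigma=0$, the element $S$ is an odd integer multiple of $N/2$, and $[N]_Y=(1+s)S$. So the equation $2\sigma=[N]_Y$ is the stated condition on $s$. The remaining requirement in \eqref{eq:type} is $|\sigma^*|=|\sigma|m/n$. The order of $\sigma^*=S-\sigma$ is:
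\begin{itemize}
\item $\max(1,m/N)$ in (a), and $\max(2,m/N)$ in (c);
\item $2m/N$, $1$ or $2$ in (b), according as $N<m$, $N=m$ or $N>m$;
\item $2m/N$ or $2$ in (d), according as $N<m/2$ or $N=m/2$; the condition on $s$ excludes larger $N$.
\end{itemize}
This gives the last column. Conversely, each row defines a cyclic module; in (c) and (d) this uses $(m/2)\sigma=0$. The ring is local since $(Y-1)(Y-s)=0$. Our computation of $S$ did not use the equation $2\sigma=[N]_Y$, so it applies and shows that we have a frame.
\end{proof}

\section{The classification theorem}
Propositions~\ref{prop:twisted}, \ref{prop:small}, \ref{prop:powerful} and \ref{prop:meta}--\ref{prop:frames} list every block exactly once, provided that reciprocals are used for the cases omitted by symmetry. They also state which pairs each block admits. Combining them with Proposition~\ref{prop:blocks}, we obtain the main result.

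\begin{theorem}\label{thm:main}
For all positive integers $m$, $n$ and $\lambda$, the following sets are in one-to-one correspondence:
\begin{enumerate}
\item[\rm(i)] the isomorphism classes of regular dessins on $K_{m,n}^{(\lambda)}$;
\item[\rm(ii)] the equivalence classes of bicyclic triples of type $(m,n,\lambda)$;
\item[\rm(iii)] the choices of $\alpha\in\prod_{p\mid n}\F_p^*$ of order $h\mid m$, of $\beta\in\prod_{p\mid m}\F_p^*$ of order $k\mid n$, and, for each prime $p\mid mn\lambda$, of a listed block of type $(m_p,n_p,\lambda_p)$ which has determinants $\alpha_p,\beta_p$ and admits $(h_p,k_p)$.
\end{enumerate}
Here $\alpha_p=1$ if $p\nmid n$, and $\beta_p=1$ if $p\nmid m$.
\end{theorem}

For $\lambda=1$, the correspondence in \cite{FHNSW} shows that (iii) also parametrises the reciprocal pairs of skew-morphisms.

To count the dessins we define local factors $\nu_p$. In this definition $m,n,\lambda,h,k$ stand for their $p$-parts, and $\bar h=\max(h,q)$, $\bar k=\max(k,q)$. Cases not mentioned are obtained by interchanging $(m,h,\alpha_p)$ with $(n,k,\beta_p)$.
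\begin{itemize}
\item[(N1)] If $\alpha_p\ne1\ne\beta_p$, then $\nu_p=1$ when $\lambda=h=k=1$, and $\nu_p=0$ otherwise.
\item[(N2)] If $\alpha_p\ne1=\beta_p$, then
\[
\nu_p=\min(n/p,m\lambda)\cdot
\begin{cases}\min(n,m/h)&\text{if }k=1,\ \lambda=1,\\
\phi(n\lambda)&\text{if }k=1,\ \lambda>1,\ hn\mid m,\\
0&\text{otherwise.}\end{cases}
\]
\item[(N3)] If $\alpha_p=\beta_p=1$, $n\le m$ and $n<q$, then
\[
\nu_p=\phi(\lambda)\cdot
\begin{cases}1&\text{if }n=1,\\
\min(4,m\lambda/2)&\text{if }n=2,\ \max(h,\lambda)\le2,\\
\min(2,m\lambda/h)&\text{if }n=2,\ \max(h,\lambda)\ge4.\end{cases}
\]
\item[(N4)] If $\alpha_p=\beta_p=1$ and $q\le n\le m$, then for odd $p$
\[
\nu_p=\frac{\phi(\lambda)\,n\min(n\bar h,\,m\bar k,\,m\lambda)}{\bar h\,\bar k}.
\]
For $p=2$ we add three terms to this expression: $T(m,n,\bar k)$ if $h\le2$; $T(n,m,\bar h)$ if $k\le2$; and $E$ if $h,k\le2$.
\end{itemize}
Here
\[
T(m,n,\bar k)=\begin{cases}
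\phi(\lambda)m^2/4&\text{if }m\bar k\le n\min(\lambda,2),\\
(n/\bar k)\min(m\lambda/4,n)&\text{if }\lambda\le2\text{ and }m\bar k>n\lambda,\\
0&\text{otherwise,}\end{cases}
\]
and $E$ is given by the table
\[
\begin{array}{l|ccc}
 &n=4&n=8&n\ge16\\ \hline
m>n,\ \lambda\le2&4&24&16+3n^2/8\\
m>n,\ \lambda\ge4&0&0&0\\
m=n,\ \lambda=1&1&16&16+n^2/4\\
m=n,\ \lambda=2&4&48&16+n^2/2\\
m=n,\ \lambda\ge4&4\lambda&24\lambda&3n^2\lambda/8
\end{array}
\]

\begin{theorem}\label{thm:count}
The number of isomorphism classes of regular dessins on $K_{m,n}^{(\lambda)}$ is
\[
\sum_{\alpha,\beta}\ \prod_{p\mid mn\lambda}\nu_p ,
\]
where $\alpha$ and $\beta$ range as in Theorem~\ref{thm:main}{\rm(iii)}.
\end{theorem}
\begin{proof}
We show that $\nu_p$ counts the blocks allowed at $p$. Formulae (N1)--(N3) count the parameters in Propositions~\ref{prop:twisted} and \ref{prop:small} directly. In (N2), the two factors count $r$ and $t$.

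In Proposition~\ref{prop:powerful}, fix $u$ and put $g=\min(\bar h,m\lambda/n)$. The congruence has a solution $s\equiv1\pmod{\bar h}$ exactly when $g\mid(r-1)m/n$, and then it has $ng/\bar h$ of them. There are $n/\max(\bar k,gn/m)$ such values of $r\equiv1\pmod{\bar k}$. Multiplying, and allowing for $u$, gives the expression in (N4).

In Proposition~\ref{prop:meta} there are $\min(mD/4,N)$ choices for $s$, and we need $\bar k\mid\gcd(2t,N)$. The choices for $t$ are as follows.
\[
\begin{array}{l|l|l}
 &\text{condition on }t&\text{number of choices}\\ \hline
\lambda=D\le2&n\lambda\mid tm&\min(n/\bar k,\ m/(2\lambda))\\
\lambda=1,\ D=2&2tm/n\text{ is odd}&m/4\text{ if }m\bar k\le n,\text{ else }0\\
\lambda>D&tm/n\text{ is odd}&m\lambda/(4D)\text{ if }m\bar k\le2n,\text{ else }0
\end{array}
\]
Summing over $D$ gives $T(m,n,\bar k)$. The reciprocal family gives $T(n,m,\bar h)$.

By Proposition~\ref{prop:nonmeta}, a frame yields $|\mm[2]|\,N/4$ triples. For $N=4$, the group $\mm[2]=V[2]$ has order $4$ if $n\ge8$, order $1$ for the type $(4,4,1)$, and order $2$ otherwise. Reduction modulo $2V$ shows that every $z\in V[2]$ is allowed, with three exceptions in which half of them are. These are the types $(4,4,2)$, $(m,8,1)$, and $(m,8,2)$ with $m>8$.

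For $N\ge8$, each row of Proposition~\ref{prop:frames} that occurs has $\min(M,N)/2$ values of $s$. The order of $\mm[2]$ is $2$ in (a) and (b) and $4$ in (c) and (d), except that it is halved when $M=2$. Adding these contributions gives $E$.
\end{proof}

\begin{example}
For $K_{6,6}^{(6)}$ there are four pairs $(\alpha,\beta)$. Each has $\nu_2=2$, and the values of $\nu_3$ are $6,6,6,0$. So there are $36$ regular dessins. For $K_{27,9}$ the formula gives $27$, the number of reciprocal pairs found in \cite{FHNSW}. The values of $E$ for $\lambda=1$ agree with those obtained by Hu \cite{Hu} by a different method.
\end{example}

\section{The isomorphism theorem}
We now forget the generators. Call a triple \textit{connected} if its group is not a direct product of two non-trivial groups of coprime orders. Every bicyclic group is uniquely a direct product of connected Hall subgroups, so it suffices to compare connected triples.

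Fix one generator in each cyclic subgroup of $\bigoplus_p\F_p^*$, and call a triple \textit{normalised} if $\alpha$ and $\beta$ are among these generators. Any triple can be normalised by replacing $a$ and $b$ with other generators of $\gp a$ and $\gp b$. Two blocks admitting a given pair $(h,k)$ are \textit{similar} if there is an isomorphism between their groups which preserves $A$, $B$ and $\theta$.

\begin{theorem}\label{thm:iso}
Two connected normalised bicyclic triples have isomorphic groups if and only if, after possibly replacing one by its reciprocal, they have the same $\alpha$ and $\beta$, and for every $p$ their $p$-blocks are similar with respect to $(h_p,k_p)$.
\end{theorem}
\begin{proof}
The group constructed in Proposition~\ref{prop:blocks} depends only on the data $(P,A,B,\theta)$, so the condition is sufficient.

For necessity, take two triples with the same group $G$. The Frattini quotient of $G_{\ge p}/G_{>p}$ is a sum of one-dimensional $\F_pG$-modules. We say that their non-trivial characters \textit{belong} to $p$; these depend only on $G$. By Proposition~\ref{prop:twisted}, they are the \textit{black} character $(a,b)\mapsto(\alpha_p,1)$, if $\alpha_p\ne1$, and the \textit{white} character $(a,b)\mapsto(1,\beta_p)$, if $\beta_p\ne1$. For each prime $\ell$ the colours obey three rules.
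\begin{itemize}
\item Two distinct characters belonging to $\ell$ have different colours.
\item A character belonging to $\ell$ has the same colour as every character of order divisible by $\ell$. This follows from compatibility and Proposition~\ref{prop:twisted}.
\item Two characters of orders divisible by $\ell$ have the same colour exactly when $G$ is cyclic modulo the intersection of their kernels.
\end{itemize}
Join $\ell$ to $p$ if $\ell$ divides the order of a character belonging to $p$. The subgroups $P_\ell$ and $P_p$ commute when $\ell$ and $p$ are distinct and not adjacent, so this graph on the prime divisors of $|G|$ is connected. The rules therefore determine the colouring from $G$, up to one overall interchange.

We may thus assume that both triples give the same colouring. The image of $G$ under the black characters together is $\gp\alpha$, and under the white ones it is $\gp\beta$. Being normalised, the triples have the same $\alpha$ and $\beta$, and hence the same $\theta\colon G\to\Z_h\times\Z_k$.

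By (F1), the subgroups $P_p$ of either triple form a Sylow system. Any two Sylow systems of a solvable group are conjugate \cite[VI.2.4]{Huppert}, so we may assume that they coincide. The action of $H_p$ on $P_p$ factors through $\theta$, so the automorphisms $A$ and $B$ coincide as well.
\end{proof}

It remains to decide similarity, so let $m,n,\lambda,h,k$ again be powers of $p$. We need two more notions for plain blocks.

If $P$ is powerful, a \textit{model} of the block is a description of it as a quotient $U(r,s)/\Lambda$. Lemma~\ref{lem:U} gives all models. Let $e$ be the exponent of $P$ and put $d=|P|/e$, so that $L=\OO^2/\Lambda\cong\Z_e\times\Z_d$. The kernel of $\theta$ is the image of $h\OO\times k\OO$, so there is an additive map
\[
\Theta\colon L\to\Z_h\times\Z_k\times\Z_e,\qquad z\mapsto(z_1,z_2,\omega(z)).
\]
The \textit{signature} of the model is the pair of subgroups $(\Theta(L),\Theta(L[d]))$. It involves $r$ and $s$ only modulo $e$.

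If $P$ is metacyclic but not powerful, then $p=2$. Choose $w$ and $g$ with $\gp w$ normal and $P=\gp{w,g}$. Then
\[
P=\gp{w,g\mid w^M=1,\ g^N=w^{\varepsilon M/2},\ w^g=w^s},
\]
where $M\ge4$, $s\equiv3\pmod4$, $s^N\equiv1\pmod M$ and $\varepsilon\in\Z_2$. Define $\delta\in\Z_2$ by $[N]_s\equiv\delta M/2\pmod M$. We call $(\varepsilon,s,\theta(w),\theta(g))$ a \textit{symbol} of the block. We may disregard $Q_8$, which carries only one block.

\begin{proposition}\label{prop:similar}
Consider two $p$-blocks with the same determinants, both admitting $(h,k)$.
\begin{itemize}
\item[\rm(i)] Blocks as in Proposition~\ref{prop:twisted}{\rm(i)} are similar if and only if they have the same $n$ and $m\lambda$, and $r'=r^j$ for some $j\equiv1\pmod h$ prime to $p$. Blocks as in Proposition~\ref{prop:twisted}{\rm(ii)} are similar only if they are equal.
\item[\rm(ii)] Powerful plain blocks are similar if and only if they have the same order and exponent, and possess models with the same signature.
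\item[\rm(iii)] Metacyclic non-powerful blocks are similar if and only if they have the same $M$ and $N$, and their symbols are related by a sequence of substitutions replacing $(\varepsilon,s,v,v')$ with
\begin{gather*}
(\varepsilon,s^j,v,jv')\quad(j\text{ odd}),\qquad(\varepsilon+\delta,s,v,v+v'),\\
\text{or}\quad(\varepsilon,\ s+(\varepsilon+\delta)M/2,\ v+(N/2)v',\ v')\quad(N\ge4).
\end{gather*}
\item[\rm(iv)] Non-metacyclic blocks are similar if and only if their data $(R,Y,\sigma,N,\zeta)$ are related by a sequence of substitutions
\[
\zeta\mapsto\zeta+\sigma-Y[N/2]_Y,\qquad(Y,\zeta)\mapsto\Bigl(Y^j,\ \zeta+\tbinom j2(1-Y)\zeta\Bigr)\quad(j\text{ odd}),
\]
together with $(Y,\sigma)\mapsto(-Y+(1-Y)\zeta,\ \sigma^*)$ when $h=k=1$. The parameter $t$ is irrelevant.
\end{itemize}
\end{proposition}
\begin{proof}
(i) A similarity preserves $W=[P,A]$ and $C_P(A)=\gp x$, and $\theta$ vanishes on $W$. In the first case the similarities are thus the isomorphisms taking $W$ to $W'$ and some $x^j$ with $j\equiv1\pmod h$ to $x'$. In the second case the two subgroups determine $m$ and $n$.

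(ii) Suppose that the blocks are similar, and take a model of the first. Lift the generators of the second to elements $x',y'$ of $U(r,s)$. They are congruent to $x,y$ modulo $h\OO\times k\OO$. The linear map $z\mapsto z_1x'+z_2y'$ is a homomorphism from $U(1+\omega(x'),1+\omega(y'))$ to $U(r,s)$. It gives a model of the second block with the same signature.

Conversely, identify the additive groups of two models having the same signature with $L=\Z_e\times\Z_d$. Lifting the images of the two basis vectors gives endomorphisms $g,g'$ of $L$ with $\Theta=\Theta'g$ and $\Theta'=\Theta g'$. By Bass's theorem that finite rings have stable range one \cite[(20.9)]{Lam}, some endomorphism $g_0=g+(1-gg')g''$ is invertible. Since $\Theta'(1-gg')=0$, we have $\Theta=\Theta'g_0$. So $g_0$ preserves $\omega$ modulo $e$, and hence $\circ$. It also respects the cosets of $\ker\theta$ containing the two generators, so it is a similarity.

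(iii) A symbol determines $(P,\theta)$ once $M$ and $N$ are known, so we must find all choices of $(w,g)$. We have $P'=\gp{w^2}$ and $P/P'\cong\Z_2\times\Z_N$, so $M$ and $N$ are invariants. The choice of a generator of $\gp w$ does not affect the symbol. For fixed $\gp w$, all choices of $g$ are reached by $g\mapsto g^j$ and $g\mapsto gw$. Since $(gw)^N=g^Nw^{[N]_s}$, these give the first two substitutions.

If $N=2$, then $P$ is dihedral, semidihedral or generalised quaternion, and $\gp w$ is unique. Let $N\ge4$. Any choice of $w$ lies outside $\Phi$ and has order $2$ modulo $P'$, so the only other candidate for $\gp w$ is $\gp{w'}$ with $w'=g^{N/2}w$. The integers $s^{N/2}-1$ and $[N]_s$ have the same $2$-adic valuation, so $w'^2=w^{2+(\varepsilon+\delta)M/2}$. If $M=4$, then $\delta=0$, and $\varepsilon=0$ because $P$ is not powerful. Thus $w'^2$ always generates $P'$, and $w'^g=w'w^{s-1}$ gives the third substitution.

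(iv) The cosets $x\Phi$ and $y\Phi$ are those whose elements have squares outside $P^4$. So every bicyclic pair of generators lies in these two cosets, and $\theta$ distinguishes them unless $h=k=1$. By Lemma~\ref{lem:comm}(ii), a pair in $x\Phi\times y\Phi$ is equivalent to some $(x^i,y^j)$ with $i,j$ odd. We follow the data under these changes, allowing $t$ in \eqref{eq:pres} to be any positive odd integer. Put $\rho=[t]_Y+\zeta$ and $\eta=(1-Y)\zeta$. By \eqref{eq:m} we have $\mm\eta=0$, so for odd $i$
\[
[i]_{-X}=[i]_{Y^t}+\tbinom i2\eta,\qquad[i]_{Y^t}\zeta=[i]_Y\zeta=\zeta+\tbinom i2\eta .
\]

Replacing $x$ with $x^i$ and $t$ with $it$ turns $\rho$ into
\[
\rho[i]_{X^2}/[i]_X=\rho[i]_{-X}=[it]_Y+\zeta .
\]
So the frame and $\zeta$ are unchanged, and $t$ is irrelevant. Replacing $(x,y)$ with $(x^j,y^j)$ keeps $t$ and $\sigma$, and turns $\rho$ into
\begin{equation}\label{eq:wilson}
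([jt]_Y+\zeta)/[j]_Y=[t]_{Y^j}+\zeta+\tbinom j2\eta .
\end{equation}
This is the second substitution.

For a fixed pair, $t$ is determined modulo $N/2$. Raising it by $N/2$ adds $\sigma$ to $\rho$, and so adds $Y^{t-1}(\sigma-Y[N/2]_Y)$ to $\zeta$. This element lies in $\mm[2]$, on which $Y^2$ acts trivially, so we obtain the first substitution. Finally, for $t=1$ we have $y^{-2}x^2=[y,x]^\rho$ and $x^N=[y,x]^{\sigma^*}$. Interchanging $x$ and $y$ therefore gives the third substitution.
\end{proof}

Theorems~\ref{thm:main} and \ref{thm:iso}, with Proposition~\ref{prop:similar}, classify the finite bicyclic groups up to isomorphism. Part (iv) with $h=k=1$ decides isomorphism among all the non-metacyclic bicyclic $2$-groups studied in \cite{Janko}.

\section{The Galois action}
Let $\mathcal D=(G;a,b)$ be a regular dessin and let $\gamma\in\mathrm{Gal}(\bar\Q/\Q)$. Suppose that $\gamma^{-1}$ raises the $|G|$th roots of unity to the power $j$. By the branch cycle argument \cite[Lemma~2.8]{Volklein}, $\mathcal D^\gamma\cong(G;a',b')$, where $a'$ and $b'$ are conjugate to $a^j$ and $b^j$. Also, a regular dessin can be defined over its field of moduli \cite[Proposition~2.5]{CH}. The connection between Galois conjugation and Wilson's operations $(a,b)\mapsto(a^j,b^j)$ was developed by Jones, Streit and Wolfart \cite{JSW,JSW2}.

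We attach an integer $f_p$ to each listed block and to its reciprocal:
\begin{itemize}
\item $f_p=1$ in Propositions~\ref{prop:twisted}(ii) and \ref{prop:small};
\item $f_p$ is the order of $r$ in Proposition~\ref{prop:twisted}(i), and the order of $s$ in Proposition~\ref{prop:meta};
\item $f_p=|P'|$ in Proposition~\ref{prop:powerful};
\item in Proposition~\ref{prop:nonmeta}, $f_p$ is the multiplicative order of $Y$ if $Y\zeta=\zeta$, and the least common multiple of this order and $4$ otherwise.
\end{itemize}

\begin{theorem}\label{thm:galois}
Let $\mathcal D=(G;a,b)$ be a regular dessin on $K_{m,n}^{(\lambda)}$, and let $f$ be the least common multiple of $|\alpha|$, $|\beta|$ and all the $f_p$. Then $\mathcal D^\gamma\cong(G;a^j,b^j)$. The Galois orbit of $\mathcal D$ has $\phi(f)$ elements, and the minimal field of definition of $\mathcal D$ is $\Q(e^{2\pi\mathrm i/f})$.
\end{theorem}
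\begin{proof}
After conjugation, $(a',b')=(a^j,(b^j)^g)$ for some $g\in G$. Write $g=b^la^{l'}$. Conjugating by $a^{-l'}$ turns this pair into $(a^j,b^j)$. It remains to show that $(G;a^j,b^j)$ is equivalent to $(G;a,b)$ exactly when $j\equiv1\pmod f$.

The new blocks are $(P;x^j,y^j)$ with automorphisms $A^j$ and $B^j$. The determinants are unchanged exactly when $|\alpha|$ and $|\beta|$ divide $j-1$. Assuming this, we check that the $p$-block is unchanged exactly when $f_p\mid j-1$.

In Propositions~\ref{prop:twisted}, \ref{prop:small} and \ref{prop:meta}, the parameters $r$ and $s$ become $r^j$ and $s^j$, and the others stay the same. In Proposition~\ref{prop:small} we always have $s^j=s$. In Proposition~\ref{prop:nonmeta} the new data are given by \eqref{eq:wilson}. A ring automorphism fixing $\sigma$ is the identity, so we need $Y^j=Y$ and $\binom j2(1-Y)\zeta=0$, as claimed.

In Proposition~\ref{prop:powerful}, write $c=x^{-I}y^J$ with $q\mid I$ and $q\mid J$. The group $P'$ is cyclic, and by \eqref{eq:central} we may regard $X$ and $Y$ as integers congruent to $1$ modulo $q$. The module $\Delta$ is the same for both pairs. Hence they are equivalent exactly when $[x^j,y^j]=x^{-Ij}y^{Jj}$, that is, when
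\[
[j]_X[j]_Y\equiv[j]_{X^I}\pmod{|P'|}.
\]
For $Z\in1+q\OO$, \eqref{eq:iso} gives $[j]_Z=1+Z[j-1]_Z\equiv j\pmod{p(j-1)}$ in $\OO$. The difference of the two sides is therefore congruent to $j(j-1)$ modulo $p(j-1)$. It has the same $p$-adic valuation as $j-1$, which completes the proof.
\end{proof}

Two natural questions are not answered by these results.

\begin{problem}
Find a formula for the number of isomorphism classes of bicyclic groups of a given order.
\end{problem}

\begin{problem}
Find explicit equations over $\Q(e^{2\pi\mathrm i/f})$ for the curves carrying the regular dessins on $K_{m,n}^{(\lambda)}$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{CS} A.~Caranti and C.~M.~Scoppola, Endomorphisms of two-generated metabelian groups that induce the identity modulo the derived subgroup, \textit{Arch. Math.} 56 (1991), 218--227.
\bibitem{CF} J.~Chen and W.~Fan, Complete bipartite multi-graphs with a unique regular dessin, \textit{J. Algebraic Combin.} 54 (2021), 635--649.
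\bibitem{CH} K.~Coombes and D.~Harbater, Hurwitz families and arithmetic Galois groups, \textit{Duke Math. J.} 52 (1985), 821--839.
\bibitem{CJSW} A.~D.~Coste, G.~A.~Jones, M.~Streit and J.~Wolfart, Generalised Fermat hypermaps and Galois orbits, \textit{Glasgow Math. J.} 51 (2009), 289--299.
\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \textit{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{FSW} W.~Fan, Y.~Shi and Y.~T.~Wu, Complete regular dessins and non-metacyclic bicyclic 2-groups with cyclic commutator subgroup, arXiv:2610.39407.
\bibitem{FWY} W.~Fan, Y.~T.~Wu and M.~Yang, Complete regular dessins and non-metacyclic bicyclic 2-groups whose commutator subgroup contains a cyclic subgroup of index 2, arXiv:2612.08937.
\bibitem{FHNSW} Y.-Q.~Feng, K.~Hu, R.~Nedela, M.~\v{S}koviera and N.-E.~Wang, Complete regular dessins and skew-morphisms of cyclic groups, arXiv:1806.07024.
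\bibitem{Hu} K.~Hu, Regular dessins on $K_{2^e,2^f}$: the nonmetacyclic case, arXiv:2610.22620.
\bibitem{HNW} K.~Hu, R.~Nedela and N.-E.~Wang, Complete regular dessins of odd prime power order, \textit{Discrete Math.} 342 (2019), 314--325.
\bibitem{Huppert} B.~Huppert, \textit{Endliche Gruppen I}, Springer, 1967.
\bibitem{Janko} Z.~Janko, Finite 2-groups with exactly one nonmetacyclic maximal subgroup, \textit{Israel J. Math.} 166 (2008), 313--347.
\bibitem{Jones} G.~A.~Jones, Regular embeddings of complete bipartite graphs: classification and enumeration, \textit{Proc. London Math. Soc.} 101 (2010), 427--453.
\bibitem{JSW} G.~A.~Jones, M.~Streit and J.~Wolfart, Galois action on families of generalised Fermat curves, \textit{J. Algebra} 307 (2007), 829--840.
\bibitem{JSW2} G.~A.~Jones, M.~Streit and J.~Wolfart, Wilson's map operations on regular dessins and cyclotomic fields of definition, \textit{Proc. London Math. Soc.} 100 (2010), 510--532.
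\bibitem{JW} G.~A.~Jones and J.~Wolfart, \textit{Dessins d'Enfants on Riemann Surfaces}, Springer, 2016.
\bibitem{Lam} T.~Y.~Lam, \textit{A First Course in Noncommutative Rings}, 2nd ed., Springer, 2001.
\bibitem{Volklein} H.~V\"olklein, \textit{Groups as Galois Groups}, Cambridge University Press, 1996.
\bibitem{WF} Y.~Wu and W.~Fan, Circular regular dessins with underlying graphs $K_{2^e,2^f}^{(2^d)}$: the metacyclic case, arXiv:2610.41123.
\end{thebibliography}
\end{document}
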